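\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\de}{\partial}
\newcommand{\db}{\overline{\partial}}
\newcommand{\ov}[1]{\overline{#1}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\K}{\mathbb{K}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\title[Calabi-Yau manifolds in class $\mathcal{C}$]{A short proof that Calabi-Yau manifolds in Fujiki's class have torsion canonical bundle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Tosatti's theorem that the canonical bundle of a manifold in Fujiki's class $\mathcal{C}$ is torsion as soon as its real first Chern class is zero. The proof uses classical Hodge theory and Kronecker's theorem on roots of unity. It does not use the structure of cohomology jump loci, the Calabi conjecture, or the compactness of cycle spaces.
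\end{abstract}

\maketitle

\section{Introduction}

Throughout this note $M$ is a compact connected complex manifold of dimension $n\geq 1$. It lies in Fujiki's class $\mathcal{C}$ if it is bimeromorphic to a compact K\"ahler manifold. Its first Bott-Chern class $c_1^{\mathrm{BC}}(M)$ vanishes exactly when $K_M$ has a Hermitian metric with zero curvature. In class $\mathcal{C}$ the $\de\db$-Lemma shows that this is the same as asking that $c_1(M)=0$ in $H^2(M,\R)$. Our aim is to give a simple proof of the following result \cite[Theorem 1.5]{To}.

\begin{theorem}[Tosatti]\label{main}
If $M$ is in class $\mathcal{C}$ and $c_1^{\mathrm{BC}}(M)=0$, then $K_M^{\ell}\cong\mathcal{O}_M$ for some $\ell\geq 1$.
\end{theorem}

The projective case is due to Matsushima \cite{Ma}, and the K\"ahler case to Bogomolov \cite{Bo}, Fujiki \cite{Fu} and Lieberman \cite{Li}. The latter case also follows from the work of Calabi \cite{Ca} and Yau \cite{Ya}. Tosatti, adapting an argument of Campana-Peternell \cite{CP}, deduces Theorem \ref{main} from Wang's K\"ahler version \cite{Wa} of Simpson's theorem \cite{Si} on torsion points of cohomology jump loci. This deduction is brief, but Wang's proof relies on Hodge modules and on the decomposition theorem for K\"ahler maps. Another approach is to split off the Albanese torus on a finite unramified cover and to argue by induction. Such a splitting in class $\mathcal{C}$ is proved by Biswas-Cao-Dumitrescu-Guenancia \cite{BCDG}. Already for K\"ahler manifolds, the usual proofs of the splitting need either Yau's theorem or the theory of automorphism groups of \cite{Fu,Li}, which rests on the compactness of cycle spaces.

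We will instead look directly at the holonomy of $K_M$. Let $G=H_1(M,\Z)$, and let $\hat M\to M$ be the maximal abelian cover, whose deck group is $G$. The holonomy of a flat Hermitian line bundle is abelian, so $K_M$ acquires a nonzero parallel section on $\hat M$. This is a nowhere vanishing holomorphic $n$-form $\Omega$ with
$$\gamma^*\Omega=\chi(\gamma)\,\Omega\quad(\gamma\in G)$$
for some character $\chi:G\to U(1)$, and it suffices to show that $\chi$ has finite order.

For any character $\rho:G\to\C^*$, let $A^{p,q}_\rho$ be the space of smooth $(p,q)$-forms $\alpha$ on $\hat M$ with $\gamma^*\alpha=\rho(\gamma)\alpha$ for all $\gamma$. These are the forms on $M$ with values in a flat line bundle $L_\rho$. We write $H^k_\rho$ and $H^{p,q}_\rho$ for their de Rham and Dolbeault cohomology. The proof consists of three propositions, in each of which $M$ is as in Theorem \ref{main}.

\begin{proposition}\label{fields}
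If $\theta_1,\dots,\theta_m$ is a basis of the holomorphic $1$-forms on $M$, then there are holomorphic vector fields $v_1,\dots,v_m$ on $M$ with $\theta_i(v_j)=\delta_{ij}$.
\end{proposition}

These vector fields are used twice, once for each of the next two results.

\begin{proposition}\label{integer}
The values of $\chi$ are algebraic integers.
\end{proposition}

\begin{proposition}\label{vanish}
If $\rho:G\to\C^*$ is not unitary, then $H^k_\rho=0$ for all $k$.
\end{proposition}

The form $\Omega$ shows that $H^n_\chi\neq0$, and this property passes to the Galois conjugates of $\chi$. They are therefore all unitary, and Theorem \ref{main} follows from Kronecker's theorem: {\em an algebraic integer all of whose conjugates have modulus $1$ is a root of unity.}

Each step has a precedent. When $K_M$ is trivial, Proposition \ref{fields} is proved by Anthes-Cattaneo-Rollenske-Tomassini \cite[Section 2]{ACRT}, who were inspired by Lichnerowicz, Matsushima and Kawamata. Our proof is their Serre duality argument with flat coefficients. Proposition \ref{vanish} is a form of the principle of Green-Lazarsfeld \cite{GL} that a holomorphic $1$-form without zeros kills twisted cohomology; see also \cite{AK,Sr}. Integral periods and Kronecker's theorem appear in the classical study of pluricanonical representations \cite[\S14]{Ue}, and Kronecker's theorem has been applied to jump loci by Beauville \cite{Be}, Campana \cite{Cam} and Schnell \cite{Sc}. What we add is the observation that Proposition \ref{fields} yields both hypotheses of Kronecker's theorem directly on $M$, so that no structure theorem is needed.

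Section \ref{proofs} contains the proofs. In section \ref{example} we see on a known example how the argument breaks down outside class $\mathcal{C}$.

\section{The holonomy of the canonical bundle}\label{proofs}

Besides Serre duality and the theorems of de Rham, Ehresmann and Kronecker, we use the following classical facts.
\begin{enumerate}
\item There is a modification $\mu:X\to M$ with $X$ a compact K\"ahler manifold, and $M$ satisfies the $\de\db$-Lemma (see \cite{Va} and \cite[Theorem 5.22]{DGMS}). In particular, holomorphic $1$-forms $\theta$ on $M$ are closed, and the maps $\theta\mapsto[\ov\theta]\in H^{0,1}(M)$ and $\theta\mapsto[\mathrm{Re}\,\theta]\in H^1(M,\R)$ are bijective.
\item On a compact K\"ahler manifold, a $\db$-closed $(p,q)$-form with values in a unitary flat line bundle can be written as $h+\db w$, where $h$ is a harmonic $(p,q)$-form, and so $\de h=\db h=0$.
\item The Dolbeault cohomology of a holomorphic line bundle can be computed with currents. Thus a smooth form which is $\db$ of a current is $\db$ of a smooth form, and a $\db$-closed $(p,0)$-current is a holomorphic form.
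\end{enumerate}
For (2) and (3) see \cite{De}. The K\"ahler model $X$ appears only in the next lemma, whose proof is the standard push-forward argument of \cite{DGMS}.

\begin{lemma}\label{hodge}
Let $\rho$ be a unitary character, and let $\alpha\in A^{p,q}_\rho$ be $\db$-closed.
\begin{enumerate}
\item[(a)] We have $\de\alpha\in\db A^{p+1,q-1}_\rho$. In particular $d\alpha=0$ if $q=0$.
\item[(b)] If $p=0$, then $\alpha=\ov\beta+\db u$ with $u\in A^{0,q-1}_\rho$ and with $\beta\in A^{q,0}_{\ov\rho}$ holomorphic.
\end{enumerate}
\end{lemma}

\begin{proof}
View $\alpha$ as an $L_\rho$-valued form on $M$, and write $\mu^*\alpha=h+\db w$ as in (2). The push-forward of currents $\mu_*$ preserves bidegrees, commutes with $\de$ and $\db$, and satisfies $\mu_*\mu^*\alpha=\alpha$. Hence
$$\alpha=\mu_*h+\db\mu_*w,\qquad \de\alpha=-\db(\de\mu_*w),$$
and (3) gives (a). If $p=0$, then $\beta=\ov{\mu_*h}$ is a $\db$-closed $(q,0)$-current. By (3) it is a holomorphic form, and $\alpha-\ov\beta$ is $\db$ of a smooth form.
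\end{proof}

From now on we identify forms and vector fields on $M$ with their $G$-invariant lifts to $\hat M$.

\begin{proof}[Proof of Proposition \ref{fields}]
If $\theta$ is a holomorphic $1$-form and $v$ is a holomorphic vector field on $M$, then $\theta(v)$ is constant. By linear algebra, it is enough to find for each $\theta\neq0$ some $v$ with $\theta(v)\neq0$.

By (1) we have $[\ov\theta]\neq0$ in $H^{0,1}(M)$. Serre duality gives a $\db$-closed $(n,n-1)$-form $\xi$ on $M$ with $\int_M\ov\theta\wedge\xi\neq0$. Since $\Omega$ is holomorphic and has no zeros, $\xi=\Omega\wedge\alpha$ for a $\db$-closed form $\alpha\in A^{0,n-1}_{\ov\chi}$. Write $\alpha=\ov\beta+\db u$ as in Lemma \ref{hodge} (b), so that $\beta\in A^{n-1,0}_\chi$ is holomorphic. The form $\ov\theta\wedge\Omega\wedge u$ lives on $M$, and so Stokes' theorem gives
$$\int_M\ov\theta\wedge\Omega\wedge\ov\beta=\int_M\ov\theta\wedge\xi\neq0.$$
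Therefore $\theta\wedge\beta\not\equiv0$. Define a holomorphic vector field $v$ on $\hat M$ by $\iota_v\Omega=\beta$. It is $G$-invariant because $\beta$ and $\Omega$ have the same character, and $\theta(v)\,\Omega=\theta\wedge\beta\not\equiv0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{integer}]
The forms $\theta_i$ have primitives on $\hat M$, which together define a holomorphic map $a:\hat M\to\C^m$ with
$$a(\gamma x)=a(x)+\tau(\gamma),\qquad \tau(\gamma)=\Big(\int_\gamma\theta_1,\dots,\int_\gamma\theta_m\Big).$$
By (1), $\tau$ induces an isomorphism $G\otimes\R\to\C^m$, so it has finite kernel and discrete image. Since $\hat M/G$ is compact, $a$ is proper. It is a submersion by Proposition \ref{fields}. By Ehresmann's theorem, $\hat M$ is diffeomorphic to $F\times\C^m$, where $F=a^{-1}(0)$ is a compact complex manifold of dimension $r=n-m$. In particular $H_r(\hat M,\Z)$ is finitely generated.

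Consider the holomorphic form
$$\eta=\iota_{v_1}\cdots\iota_{v_m}\Omega\in A^{r,0}_\chi,$$
which is closed by Lemma \ref{hodge} (a). The $v_j$ span a complement to the tangent space of $F$ at each of its points, so $\eta|_F$ has no zeros. Thus $\int_F\eta\wedge\ov\eta\neq0$, and $\eta$ is not exact. Its periods
$$P=\Big\{\int_c\eta\ \Big|\ c\in H_r(\hat M,\Z)\Big\}$$
therefore form a nonzero finitely generated subgroup of $\C$. Since $\int_{\gamma_*c}\eta=\chi(\gamma)\int_c\eta$, we have $\chi(\gamma)P\subset P$. So $\chi(\gamma)$ is an eigenvalue of an integer matrix, and hence an algebraic integer.
\end{proof}

\begin{proof}[Proof of Proposition \ref{vanish}]
The homomorphism $\log|\rho|:G\to\R$ is a nonzero element of $H^1(M,\R)$. By (1) there is a holomorphic $1$-form $\theta\neq0$ such that the character
$$\nu(\gamma)=\rho(\gamma)\exp\Big(-\int_\gamma\theta\Big)$$
is unitary. Let $f$ be a primitive of $\theta$ on $\hat M$. Multiplication by $e^f$ is an isomorphism $A^{p,q}_\nu\to A^{p,q}_\rho$, and
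$$e^{-f}d(e^f\alpha)=\db\alpha+(\de\alpha+\theta\wedge\alpha).$$
So $H^*_\rho$ is the total cohomology of the bounded double complex $A^{*,*}_\nu$ with differentials $\db$ and $\de+\theta\wedge$. Its Fr\"olicher spectral sequence has $E_1^{p,q}=H^{p,q}_\nu$, and by Lemma \ref{hodge} (a) the first differential is
$$d_1[\alpha]=[\de\alpha+\theta\wedge\alpha]=[\theta\wedge\alpha].$$
By Proposition \ref{fields} there is a holomorphic vector field $v$ on $M$ with $\theta(v)=1$. The contraction $\iota_v$ anticommutes with $\db$, so it acts on $E_1$, where it satisfies
$$d_1\iota_v+\iota_vd_1=\theta(v)=1.$$
Hence $E_2=0$, and so $H^*_\rho=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
First note that $[\Omega]\neq0$ in $H^n_\chi$. Indeed, suppose that $\Omega=d\psi$ for a form $\psi$ with character $\chi$. Then $\psi\wedge\ov\Omega$ lives on $M$, and Stokes' theorem gives $\int_M\Omega\wedge\ov\Omega=0$, which is absurd.

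Since $G$ is finitely generated, Proposition \ref{integer} shows that $\K=\mathbb{Q}(\chi(G))$ is a number field. Lift a triangulation of $M$ to $\hat M$, and let $C^*$ be the complex of $\K$-valued simplicial cochains $c$ on $\hat M$ with $\gamma^*c=\chi(\gamma)c$ for all $\gamma$. For any embedding $\sigma:\K\to\C$, the complex $C^*\otimes_{\K,\sigma}\C$ consists of the complex cochains with character $\sigma\circ\chi$. De Rham's theorem with local coefficients then gives
$$\dim_\C H^n_{\sigma\circ\chi}=\dim_\K H^n(C^*)=\dim_\C H^n_\chi>0.$$
By Proposition \ref{vanish}, every $\sigma\circ\chi$ is unitary. Thus each $\chi(\gamma)$ is an algebraic integer whose conjugates all have modulus $1$, and by Kronecker's theorem it is a root of unity. As $G$ is finitely generated, $\chi^\ell=1$ for some $\ell\geq1$. Then $\Omega^{\otimes\ell}$ descends to a nowhere vanishing holomorphic section of $K_M^\ell$.
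\end{proof}

\section{An example}\label{example}

Theorem \ref{main} is false outside class $\mathcal{C}$. We now locate the step that fails for a counterexample of Magnusson \cite{Mg}, built from a torus of Yoshihara as in \cite[Example 3.1]{To}.

\begin{example}
Let $\alpha,\beta$ satisfy $\alpha+\beta=1+i$ and $\alpha\beta=1$. The vectors $(\alpha^j,\ov\beta^j)$, $0\leq j\leq3$, generate a lattice in $\C^2$ which is preserved by $g(w_1,w_2)=(\alpha w_1,\ov\beta w_2)$. Let $Y$ be the quotient torus, and let $M$ be the quotient of $Y\times\C$ by the commuting maps
$$(w,z)\mapsto(w,z+1),\qquad (w,z)\mapsto(g(w),z+i).$$
They multiply $\Omega=dw_1\wedge dw_2\wedge dz$ by $1$ and by $\lambda=\alpha\ov\beta$ respectively. Since $|\lambda|=1$, we have $c_1^{\mathrm{BC}}(M)=0$.

The numbers $s=|\alpha|^2+|\alpha|^{-2}$ and $t=\lambda+\lambda^{-1}$ satisfy $s+t=2$ and $st=-4$, so that $s=1+\sqrt5$ and $t=1-\sqrt5$. Hence $\lambda$ is an algebraic integer, as in Proposition \ref{integer}. However, it is conjugate to one of the numbers $|\alpha|^{\pm2}\neq1$, so it is not a root of unity.

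The failure comes from Lemma \ref{hodge} (a). Put $b=\log|\alpha|\neq0$. The two maps above multiply the holomorphic form $e^{ibz}dw_1$ by $e^{ib}$ and by $\alpha/|\alpha|$, so its character is unitary, and yet it is not closed. Proposition \ref{vanish} fails as well: the closed form $dw_1\wedge d\ov w_1$ has a non-unitary character, and it is not exact because its restriction to $Y$ is not.
\end{example}

\end{document}
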